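# A short proof of Brudnyi's classification of flat connections with triangular (0,1)-part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi classified the flat connections with upper triangular (0,1)-part on a trivial bundle over a compact Kähler manifold, in terms of quadratic cones of harmonic forms. We deduce his theorem from linear Hodge theory in three short lemmas. The idea is to give weight $np+j-i$ to a form of type $(p,q)$ in the matrix entry $(i,j)$. This makes the problem nilpotent, although the (1,0)-part of the connection is an arbitrary matrix. The proof gives a finite formula for the correspondence and works for every connected solvable complex linear algebraic group.

## 1. Introduction

### The theorem

Let $M$ be a compact Kähler manifold, and let $T_n\subset GL_n(\mathbb C)$ be the group of upper triangular matrices. All forms are smooth. Products of matrix-valued forms are wedge products.

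An $n\times n$ matrix $\Omega$ of 1-forms defines the connection $d-\Omega$ on $M\times\mathbb C^n$. It is *flat* if $d\Omega=\Omega^2$. Let $\mathcal A_n^t$ be the set of flat $\Omega$ such that $\Omega^{0,1}$ is upper triangular. No triangularity is required of $\Omega^{1,0}$. The group $C^\infty(M,T_n)$ acts on $\mathcal A_n^t$ by the gauge transformations
$$\Omega^g=g^{-1}\Omega g-g^{-1}dg .$$
Denote the quotient by $\mathcal B_n^t$.

Fix one representative of each isomorphism class of topologically trivial unitary flat line bundles on $M$. Let $\mathcal U$ be the set of ordered sums $E=L_1\oplus\dots\oplus L_n$ of these representatives. For $E\in\mathcal U$, define:

- $Q_E$, the set of harmonic $\operatorname{End}E$-valued 1-forms $\eta$ such that $\eta^{0,1}$ is strictly upper triangular and $\eta^2$ is exact;
- $\operatorname{Aut}^t(E)$, the group of parallel (that is, flat) upper triangular automorphisms of $E$. It acts on $Q_E$ by conjugation.

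**Theorem 1** (Brudnyi [B, Theorem 1.2]). *There is a bijection*
$$\mathcal S^n:=\bigsqcup_{E\in\mathcal U}Q_E/\operatorname{Aut}^t(E)\ \longrightarrow\ \mathcal B_n^t .$$

### Previous work

I know of two proofs of Theorem 1.

The original proof occupies Sections 2–5 of [B]. It first solves a "complement problem", which asks for an integrable triangular (0,1)-form to be completed to a flat connection. For this it compares extension classes of flat, holomorphic and antiholomorphic bundles. It also develops a partial Hodge theory for an auxiliary class of non-unitary flat bundles. The classification then follows by passing between these bundles and the unitary ones, with a further induction on the rank.

Brudnyi and Onishchik [BO] gave a second treatment, using twisted non-abelian de Rham and Dolbeault cohomology. It covers the solvable algebraic groups that have their "Hodge property". These include the Borel subgroups of the classical groups.

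There are also related results of two kinds. Goldman and Millson [GM] and Simpson [S] proved that the representation variety of $\pi_1(M)$ is *locally* a quadratic cone at a semisimple representation. Constructions of the corresponding formal or local families of connections are given in [ES] and [CDHP]. Simpson [S, §3] also describes iterated extensions of semisimple flat bundles. Theorem 1 differs from these results in that $\eta$ need not be small and the connection need not preserve the given flag.

### What is new

The contribution of this paper is a simpler proof of Theorem 1. It rests on two observations.

1. There is a finite multiplicative filtration of matrix forms in which the 1-forms of positive weight are exactly those with strictly upper triangular (0,1)-part.
2. The Dolbeault homotopy $K=\bar\partial^*G$ preserves this filtration, and on a Kähler manifold it is also a homotopy for the full de Rham differential.

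As a result, the single equation $\omega=\eta+K(\omega^2)$ can be solved for every $\eta\in Q_E$ by finitely many iterations, and its solution gives the bijection.

The only results quoted in the proof are the Hodge theorem and the Kähler identities for unitary flat bundles, which both earlier proofs also use. We do not need the complement problem, extension classes, non-abelian cohomology or Hodge theory for non-unitary bundles. Nor do we use harmonic metrics, convergence estimates or any theorem of deformation theory. Section 4 records some by-products, including a version for solvable groups that does not assume the Hodge property.

Several of the techniques are classical. The fixed-point equation and the gauge condition $K\omega=0$ are Kuranishi's [K]. For their use in nilpotent algebras, see Getzler [G1, G2]. The use of $\partial$-closed forms to remove higher obstructions comes from [DGMS] and [GM]. Combining the degree $p$ with a grading of the coefficients is familiar from variations of Hodge structure [Z]. Everything we need from these techniques is proved below.

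## 2. Notation and tools

### Matrix notation

Trivialize each of the chosen line bundles by a smooth section of unit length. Then $E\in\mathcal U$ becomes $M\times\mathbb C^n$ with a connection $d-\gamma_E$, where $\gamma_E$ is closed, diagonal and purely imaginary. Conversely, any such form defines an ordered sum of topologically trivial unitary flat line bundles. So the definition of $\mathcal U$ says:

**(U)** Every closed, diagonal, purely imaginary 1-form is equivalent, by a diagonal gauge transformation, to $\gamma_E$ for exactly one $E\in\mathcal U$.

An $r$-form $x$ with values in $\operatorname{Hom}(E',E)$ is now a matrix of $r$-forms. Its covariant differential is
$$Dx=dx-\gamma_E\,x+(-1)^r x\,\gamma_{E'} .$$
Write $D=\partial+\bar\partial$ for the decomposition by type. These operators satisfy the graded Leibniz rule. Since $d\gamma_E=\gamma_E^2=0$, substitution gives
$$\gamma_E+\omega\ \text{ is flat}\iff D\omega=\omega^2, \tag{1}$$
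$$(\gamma_E+\omega)^g=\gamma_{E'}+\omega'\iff Dg=\omega g-g\omega'. \tag{2}$$
Here $\omega$, $\omega'$ and $g$ take values in $\operatorname{End}E$, $\operatorname{End}E'$ and $\operatorname{Hom}(E',E)$, respectively.

### Hodge theory

Consider forms with values in a unitary flat bundle, and let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$. The Hodge theorem says that the space of forms is the orthogonal sum $\ker\Box\oplus\operatorname{im}\Box$. Let $H$ be the projection onto $\ker\Box$. Let $G$ be zero on $\ker\Box$ and inverse to $\Box$ on $\operatorname{im}\Box$. The Kähler identities give
$$\partial\bar\partial^*=-\bar\partial^*\partial,\qquad \Box=\partial\partial^*+\partial^*\partial=\tfrac12(DD^*+D^*D).$$
See [W, Chapters IV and V]. The identities are local, and in a parallel unitary frame they are the usual scalar ones.

Consequently $G$ commutes with $\partial$, $\bar\partial$ and their adjoints. The composite of $H$ with any of these four operators, in either order, is zero. Put
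$$K=\bar\partial^*G,$$
an operator of bidegree $(0,-1)$. We have $\bar\partial K+K\bar\partial=\Box G=1-H$, and hence
$$\partial K=-K\partial,\qquad DK+KD=1-H,\qquad HK=0. \tag{3}$$
In particular, a $D$-closed form $x$ is exact if and only if $Hx=0$. From $1-H=\partial\partial^*G+\partial^*G\partial$ we also get
$$\partial x=0\ \Longrightarrow\ x-Hx\in\operatorname{im}\partial. \tag{4}$$

A parallel map between unitary flat bundles is constant in parallel frames. It therefore commutes with $\bar\partial^*$ and $\Box$, and so with $H$, $G$ and $K$. In particular, $H$ and $K$ act on matrices entry by entry, and they commute with left and right multiplication by parallel sections.

### The weight filtration

Give a form of type $(p,q)$ in the matrix entry $(i,j)$ the **weight**
$$np+j-i .$$
Let $W_k$ be the space of matrix forms all of whose nonzero components have weight at least $k$. The following properties are immediate.

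- Every form lies in $W_{1-n}$, and $W_k=0$ for large $k$.
- $W_kW_l\subset W_{k+l}$.
- $D$, $H$ and $K$ preserve each $W_k$, because they act entrywise and do not decrease $p$.
- A 1-form lies in $W_1$ if and only if its (0,1)-part is strictly upper triangular. Indeed, every (1,0)-component has weight $n+j-i\ge1$.

We will repeatedly use the following vanishing principle.

**(V)** *If $\omega,\omega'\in W_1$ and $x=K(\omega x\pm x\omega')$, then $x=0$.*

Indeed, the equation shows that $x\in W_k$ implies $x\in W_{k+1}$.

## 3. Proof of Theorem 1

**Lemma 1 (construction).** *Let $\eta\in W_1$ be a harmonic $\operatorname{End}E$-valued 1-form. There is a unique 1-form $\omega=\omega_\eta\in W_1$ such that*
$$\omega=\eta+K(\omega^2). \tag{5}$$
*It satisfies $H\omega=\eta$ and $\partial\omega=0$. Moreover, $\gamma_E+\omega$ is flat if and only if $\eta\in Q_E$.*

*Proof.* The map $x\mapsto\eta+K(x^2)$ preserves the space of 1-forms in $W_1$. If $x,y$ lie in this space and $x-y\in W_k$, then
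$$x^2-y^2=(x-y)x+y(x-y)\in W_{k+1}.$$
So a high iterate of the map is constant, and its value is the unique fixed point $\omega$.

Applying $H$ and $\partial$ to (5), and using (3), gives
$$H\omega=\eta,\qquad \partial\omega=K(\omega\,\partial\omega-\partial\omega\,\omega).$$
By (V), $\partial\omega=0$. By (4), $\omega=\eta+\partial h$ for some section $h$. Then $\omega^2-\eta^2=\partial(h\omega-\eta h)$, so $H(\omega^2)=H(\eta^2)$.

Put $F=D\omega-\omega^2$. The Leibniz rule gives $D(\omega^2)=F\omega-\omega F$. By (5) and (3),
$$F=(DK-1)(\omega^2)=-H(\omega^2)-KD(\omega^2)=-H(\eta^2)+K(\omega F-F\omega).$$
If $F=0$, this gives $H(\eta^2)=0$. If $H(\eta^2)=0$, it gives $F=0$ by (V). Since $\eta^2$ is closed, $H(\eta^2)=0$ means that $\eta^2$ is exact. Now apply (1). ∎

**Lemma 2 (normal form).** *Every $\Omega\in\mathcal A_n^t$ is equivalent under $C^\infty(M,T_n)$ to $\gamma_E+\omega_\eta$ for some $E\in\mathcal U$ and $\eta\in Q_E$.*

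*Proof.* We first normalize the diagonal part $\psi$ of $\Omega^{0,1}$. Since $\Omega^{0,1}$ is triangular, the diagonal (0,2)-part of $d\Omega=\Omega^2$ reads $\bar\partial\psi=0$. By scalar Hodge theory, $\psi=\psi_0+\bar\partial f$, with $f$ diagonal and $\psi_0$ diagonal and harmonic. After the gauge transformation $e^f$, we may assume that $\psi=\psi_0$.

The form $\gamma=\psi_0-\overline{\psi_0}$ is closed, diagonal and purely imaginary, and $\Omega-\gamma\in W_1$. By (U), $\gamma^t=\gamma_E$ for some diagonal $t$ and some $E\in\mathcal U$. Since $\Omega^t-\gamma^t=t^{-1}(\Omega-\gamma)t$, we may assume that
$$\Omega=\gamma_E+\omega,\qquad\omega\in W_1.$$

Next we arrange that $K\omega=0$. Suppose that the section $u=K\omega$ lies in $W_k$ with $k\ge1$, as it does for $k=1$. We have $Hu=0$ by (3) and $Ku=0$ by degree, so $KDu=u$. The section $g=e^u$ is $T_n$-valued, and $g^{\pm1}\equiv1\pm u$ modulo $W_{k+1}$. By (2), it replaces $\omega$ by
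$$\omega'=g^{-1}\omega g-g^{-1}Dg\equiv\omega-Du\pmod{W_{k+1}} .$$
Thus $\omega'\in W_1$ and $K\omega'\equiv u-KDu=0$ modulo $W_{k+1}$. After finitely many such steps, $K\omega=0$.

Now (3) and (1) give
$$\omega=H\omega+KD\omega=H\omega+K(\omega^2). \tag{6}$$
By Lemma 1, $\omega=\omega_\eta$ for $\eta=H\omega\in W_1$, and $\eta\in Q_E$. ∎

**Lemma 3 (rigidity).** *Let $\eta\in Q_E$ and $\eta'\in Q_{E'}$, and put $\omega=\omega_\eta$ and $\omega'=\omega_{\eta'}$. For any smooth section $g$ of $\operatorname{Hom}(E',E)$,*
$$Dg=\omega g-g\omega'\iff Dg=0\ \text{ and }\ \eta g=g\eta'.$$

*Proof.* Suppose that $Dg=\omega g-g\omega'$. Since $Kg=0$, (3) gives $g=Hg+K(\omega g-g\omega')$. Apply $\partial$ and use $\partial\omega=0$ and $\partial\omega'=0$:
$$\partial g=K(\omega\,\partial g+\partial g\,\omega').$$
By (V), $\partial g=0$. As $g$ has degree zero, (4) gives $g=Hg$, so $Dg=0$. Hence $\omega g=g\omega'$, and applying $H$ gives $\eta g=g\eta'$.

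Conversely, suppose that $Dg=0$ and $\eta g=g\eta'$. Put $x=\omega g-g\omega'$. By (5),
$$x=K(\omega^2g-g\,\omega'^2)=K(\omega x+x\omega').$$
By (V), $x=0=Dg$. ∎

**Proof of Theorem 1.** Send $\eta\in Q_E$ to $\gamma_E+\omega_\eta$. This form lies in $\mathcal A_n^t$ by Lemma 1. By Lemma 2, every class in $\mathcal B_n^t$ is obtained in this way.

By (2) and Lemma 3, an element $g\in C^\infty(M,T_n)$ carries $\gamma_E+\omega_\eta$ to $\gamma_{E'}+\omega_{\eta'}$ if and only if $Dg=0$ and $\eta'=g^{-1}\eta g$. In that case the diagonal part $t$ of $g$ is invertible, and $Dt=0$ because $D$ acts entrywise. This says that $\gamma_E^{\,t}=\gamma_{E'}$, so $E=E'$ by (U).

Thus $\eta$ and $\eta'$ give the same class in $\mathcal B_n^t$ exactly when $E=E'$ and they are conjugate under $\operatorname{Aut}^t(E)$. The induced map $\mathcal S^n\to\mathcal B_n^t$ is therefore well defined and bijective. ∎

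## 4. Complements

Nothing in this section is needed for Theorem 1.

### The bijection is Brudnyi's

His correspondence [B, Proposition 2.4] assigns to $\eta\in Q_E$ a solution of $D\omega=\omega^2$ of the form $\omega=\eta+\partial h$. Such a form lies in $W_1$ and satisfies $K\omega=0$ and $H\omega=\eta$. By (6), it equals $\omega_\eta$.

### A finite formula

Write $\eta=\alpha+\theta$, with $\alpha$ of type (1,0) and $\theta$ of type (0,1). For a (1,0)-form $x$, put $Px=K(\theta x+x\theta)$.

Since $\omega_\eta=\eta+\partial h$, the (0,1)-part of $\omega_\eta$ is $\theta$. By (5), its (1,0)-part $a$ satisfies $a=\alpha+Pa$. The operator $P$ raises weight, and (1,0)-forms have weights between $1$ and $2n-1$. Hence $P^{2n-1}=0$, and
$$\omega_\eta=\theta+\alpha+P\alpha+\dots+P^{2n-2}\alpha .$$

### Equivalence under $GL_n$

Lemma 3 does not assume that $g$ is triangular. So the flat bundles defined by $(E,\eta)$ and $(E',\eta')$ are isomorphic if and only if there is a parallel isomorphism $g:E'\to E$ with $\eta g=g\eta'$. This also classifies, up to conjugacy in $GL_n(\mathbb C)$, the monodromy representations that arise from $\mathcal A_n^t$.

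### Arbitrary connected solvable groups

Let $B\subset GL_n(\mathbb C)$ be a connected solvable algebraic subgroup. By the Lie–Kolchin theorem and the structure theorem for such groups [Bo, §10], we may conjugate $B$ so that $B=S\ltimes N\subset T_n$. Here $S$ is an algebraic torus of diagonal matrices and $N$ is the subgroup of unipotent elements of $B$. Let $\mathfrak b=\mathfrak s\oplus\mathfrak n$ be the corresponding Lie algebras. Let $\mathfrak g\subset\mathfrak{gl}_n(\mathbb C)$ be any complex Lie subalgebra containing $\mathfrak b$.

Choose a set $\Gamma$ of representatives for the closed, purely imaginary, $\mathfrak s$-valued 1-forms modulo gauge equivalence by $C^\infty(M,S)$. For $\gamma\in\Gamma$, define $D$, $H$, $K$ and $\omega_\eta$ as above, with $\gamma$ in place of $\gamma_E$. Define:

- $Q_\gamma$, the set of harmonic $\mathfrak g$-valued 1-forms $\eta$ such that $\eta^{0,1}$ is $\mathfrak n$-valued and $\eta^2$ is $D$-exact;
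- $B_\gamma=\{g\in C^\infty(M,B):Dg=0\}$.

**Theorem 2.** *The maps $\eta\mapsto\gamma+\omega_\eta$ induce a bijection*
$$\bigsqcup_{\gamma\in\Gamma}Q_\gamma/B_\gamma\ \longrightarrow\ \{\text{flat }\mathfrak g\text{-valued }\Omega\text{ with }\Omega^{0,1}\ \mathfrak b\text{-valued}\}\big/\,C^\infty(M,B).$$

Quotients of this kind are described in [BO] for groups with the Hodge property. No such hypothesis is needed here.

*Proof.* We check that the constructions of Section 3 stay in the required groups and Lie algebras.

The subspaces $\mathfrak g$ and $\mathfrak n$ are stable under conjugation by $B$, and hence under $\operatorname{ad}\mathfrak s$. They therefore define parallel subbundles of the endomorphism bundle. The orthogonal projections onto these subbundles are parallel, so $H$ and $K$ preserve $\mathfrak g$-valued forms and $\mathfrak n$-valued forms.

In Lemma 1, the iteration stays among $\mathfrak g$-valued forms, because $x^2=\frac12[x,x]$ for a 1-form $x$. Also, $\omega_\eta^{0,1}=\eta^{0,1}$ is $\mathfrak n$-valued.

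In Lemma 2, the form $\psi$ is $\mathfrak s$-valued, so $\psi_0$ and $f$ can be taken $\mathfrak s$-valued. The space $\mathfrak s$ is cut out by integer linear equations in the diagonal entries, so $\psi_0-\overline{\psi_0}$ is $\mathfrak s$-valued too. The definition of $\Gamma$ replaces (U) and provides an $S$-valued $t$. At each later step, $\omega^{0,1}$ is $\mathfrak b$-valued and strictly upper triangular, hence $\mathfrak n$-valued. Therefore $u=K\omega=K\omega^{0,1}$ is $\mathfrak n$-valued and $e^u$ is $N$-valued. The resulting form $\eta=H\omega$ lies in $Q_\gamma$.

Lemma 3 is unchanged. In the final step, the diagonal part of a $B$-valued map is $S$-valued, so equivalent normal forms have the same $\gamma\in\Gamma$. ∎
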